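\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\loc}{loc}

\title[Perturbing conical singularities]{Generic Perturbations of Asymptotically Conical Singularities via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

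\begin{abstract}
We give a short proof of the theorem of Sun and Xue that a generic initial perturbation of a mean curvature flow avoids a given asymptotically conical singularity. We measure the difference of two rescaled flows in the supremum norm and look at the times when this norm, discounted by an exponential factor, sets a record. At such a time the maximum principle places the maximum in a fixed ball, which removes the difficulty caused by the noncompactness of the shrinker. The drop of the local entropy then follows from Huisken's monotonicity formula.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we give a new proof of the main theorem of Sun--Xue \cite{SX2} on initial perturbations of mean curvature flows with a conical singularity.

Let $\{\mathbf M_\tau\}_{\tau\in[-1,0)}$ be a smooth \emph{mean curvature flow} (MCF) of closed embedded hypersurfaces in $\R^{n+1}$. Its normal velocity is $-H$, where $H$ is the mean curvature for the unit normal $\bn$. The hypersurfaces $M_t=\e^{t/2}\mathbf M_{-\e^{-t}}$, $t\geq0$, form the \emph{rescaled mean curvature flow} (RMCF), whose normal velocity is $-H+\frac12\langle x,\bn\rangle$. Its static solutions are the \emph{shrinkers}. A noncompact shrinker $\Sigma$ is \emph{asymptotically conical} if $\rho\Sigma$ converges as $\rho\to0$ to a regular cone, smoothly away from the origin. Smooth convergence always means convergence with multiplicity one. We work under the hypothesis of \cite{SX2}.

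\smallskip
$(\star)$ {\it The point $(0,0)$ is the only singular point of $\{\mathbf M_\tau\}$ at its first singular time, and $M_t$ converges in $C^\infty_{\loc}$ to an asymptotically conical shrinker $\Sigma$ as $t\to\infty$.}
\smallskip

The $F$-functional and the local entropy are
\[
\cF(M)=(4\pi)^{-n/2}\int_M\e^{-|x|^2/4}\,d\cH^n,\qquad
\lambda^I_U(M)=\sup_{y\in U,\ \sigma\in I}\cF(\sigma^{-1}(M-y)).
\]
Taking $U=\R^{n+1}$ and $I=(0,\infty)$ gives the entropy $\lambda(M)$. Fix $\al\in(0,1)$. For $u_0\in C^{2,\al}(M_0)$ and small $\eps>0$, we denote by $\tM_t$ the RMCF starting from $\{x+\eps u_0(x)\bn(x)\ |\ x\in M_0\}$. The following two theorems are Theorems 1.1 and 1.2 of \cite{SX2}.

\begin{theorem}\label{ThmLocal}
Assume $(\star)$. There are $\dt_0>0$ and an open dense subset $\cS$ of the unit sphere of $C^{2,\al}(M_0)$ with the following property. Given $\dt\in(0,\dt_0)$ and $u_0\in\cS$, there is $\eps_0>0$ such that for each $\eps\in(0,\eps_0)$, at some time $T>0$,
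\[
\lambda^{(1-\dt,1+\dt)}_{B_\dt}(\tM_T)<\lambda(\Sigma).
\]
\end{theorem}

This is a consequence of the quantitative version.

\begin{theorem}\label{ThmMain}
Assume $(\star)$. There are $\dt_0,c_1>0$ and an open dense subset $\cS$ of the unit sphere of $C^{2,\al}(M_0)$ with the following property. Given $\dt\in(0,\dt_0)$ and $u_0\in\cS$, there is $\eps_0>0$ such that for each $\eps\in(0,\eps_0)$ there are $T>0$ and $R=R(\eps)$, with $R(\eps)\to\infty$ as $\eps\to0$, for which
\begin{enumerate}
\item $\cF(\tM_T\setminus B_R)<\dt^3$;
\item $\tM_T\cap B_R$ is the graph of a function $\bar u(T)$ over $\Sigma$, and $\|\bar u(T)\|_{C^{2,\al}(\Sigma\cap B_R)}=\dt$;
\item whenever $|y|\leq2\dt_0$ and $|\sigma-1|\leq2\dt_0$,
\[
\cF(\sigma^{-1}(\tM_T-y))\leq\lambda(\Sigma)-c_1\dt^2<\lambda(\Sigma)-\dt^{2.5}.
\]
\end{enumerate}
In particular, $\cF(\mathcal R\tM_T)<\lambda(\Sigma)-\dt^{2.5}$ if $\mathcal R$ is the identity or any translation and dilation of scale $\dt$.
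\end{theorem}

Item (2) has the usual meaning near $\partial B_R$: the function $\bar u(T)$ is defined on $\Sigma\cap B_{R+1}$, and its graph coincides with $\tM_T$ in $B_R$. As in \cite{SX2}, $\eps_0$ is chosen after $\dt$ and $u_0$.

The proof also identifies the direction in which the flow leaves $\Sigma$, as in \cite[Theorem 1.5]{SX2}. Let $\phi$ be the first eigenfunction of the linearized operator on $\Sigma$.

\begin{theorem}\label{ThmDirection}
In Theorem \ref{ThmMain} we may also require that, in the Gaussian space $W^{1,2}(\Sigma\cap B_R)$,
\[
|\langle\bar u(T),\phi\rangle_{W^{1,2}}|\geq(1-o_\dt(1))\,\|\bar u(T)\|_{W^{1,2}}\|\phi\|_{W^{1,2}},
\]
where $o_\dt(1)\to0$ as $\dt\to0$.
\end{theorem}

Finally, we obtain \cite[Corollary 1.3]{SX2}, with a neighborhood that is fixed in the coordinates of the original MCF.

\begin{corollary}\label{CorMain}
Assume $(\star)$. There are $c_2>0$ and a spacetime neighborhood $U$ of $(0,0)$, both depending only on $\{\mathbf M_\tau\}$, such that the following holds for $u_0\in\cS$ and all sufficiently small $\eps$. Every Brakke flow continuing the perturbed MCF has Gaussian density at most $\cF(\Sigma)-c_2$ throughout $U$. In particular, it has no singularity modeled by $\Sigma$ in $U$.
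\end{corollary}

\subsection{Generic MCFs}
Colding--Minicozzi \cite{CM} showed that a shrinker which does not split off a line, other than the sphere, has an unstable direction that cannot be compensated by translations and dilations. The problem is to realize this direction by a perturbation of the initial data.

For one-sided perturbations this was done by Chodosh--Choi--Mantoulidis--Schulze \cite{CCMS1} through a classification of ancient flows. They later found short density drop arguments \cite{CCMS2,CCMS3}, to which Corollary \ref{CorMain} is close in spirit. These arguments use that the two flows are disjoint, so they do not apply to a function $u_0$ that changes sign.

Sun--Xue treated open dense sets of perturbations, first for closed shrinkers \cite{SX1} and then for conical ones \cite{SX2}. The proof in \cite{SX2} takes place in Gaussian Sobolev spaces. It uses a Feynman--Kac formula, the convergence of the first eigenvalue and eigenfunction of $M_t$, a uniform spectral gap, invariant cones with cutoffs on exponentially growing domains, and the heat kernel of $\Sigma$. None of these is needed here.

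\subsection{Record times}
We write $\tM_t$ as the graph of a function $v(t)$ over the whole closed hypersurface $M_t$, and let $\|v(t)\|$ be its supremum norm. Let $\lambda_1>\lambda_2$ be the two largest eigenvalues of the linearized operator on $\Sigma$. Since $\lambda_1>1$, we can fix
\begin{equation}\label{EqMu}
\max\{1,\lambda_2\}<\mu<\lambda_1.
\end{equation}
We call $t$ a record time if $\e^{-\mu t}\|v(t)\|$ is at least as large as at all earlier times. The proof has three steps.

\begin{enumerate}
\item At a record time, $|v|$ grows at rate at least $\mu$ at its maximum point. Far from the origin the maximum principle only allows a rate close to $\frac12$, so the maximum lies in a fixed ball. A blowup then shows that $v$ is close to a multiple of $\phi$.
\item Hence $|v|$ actually grows at a rate close to $\lambda_1$, and one late record makes all later times records. Having a late record is an open and dense condition on $u_0$.
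\item The mode $\phi$, the dilations and the translations grow at the distinct rates $\lambda_1$, $1$ and $\frac12$. So they cannot cancel in the dissipation term of Huisken's formula, and the Gaussian area drops.
\end{enumerate}

Several ingredients have precedents. The propagation of a growth rate lying in a spectral gap is the content of the three annulus lemma of Simon \cite{Si}. Sz\'ekelyhidi \cite{Sz} applies such a lemma to the difference of two RMCFs near a cylinder, together with a global barrier and a nonconcentration estimate. In our setting, step (1) replaces both of these. Obtaining density by adding a positive function to $u_0$ is an idea of \cite{SX1,SX2}. The comparison of $\phi$ with translations and dilations comes from \cite{CM}, where it is made through the second variation.

No result of \cite{SX1,SX2} is used. We rely on Huisken's monotonicity formula \cite{H}, White's regularity theorem \cite{W}, the interior estimates of Ecker--Huisken \cite{EH}, linear Schauder theory, and the facts about $\Sigma$ recalled in Section \ref{SSShrinker}.

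\subsection{Organization of paper}
Section \ref{SEquation} sets up the equation for $v$ and states two standard estimates. Section \ref{SRecord} studies record times and constructs $\cS$. Section \ref{SDrop} establishes the drop of the Gaussian area and proves the results above. The two estimates are proved in Section \ref{SEstimate}.

\section{The difference of two nearby RMCFs}\label{SEquation}

In this section, we fix the notation and collect the background. We assume $(\star)$ from now on. Constants depend only on $\{\mathbf M_\tau\}$, $\al$ and $\mu$, unless we say otherwise. All $C^k$ and H\"older norms are unweighted. On a hypersurface $M$ we write
\[
L_Mf=\Delta f-\tfrac12\langle x,\nabla f\rangle+(|A|^2+\tfrac12)f .
\]
This is the linearization of $-H+\frac12\langle x,\bn\rangle$ under the normal variation $f\bn$. Time derivatives of functions on $M_t$ are taken along the normal trajectories of the RMCF.

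\subsection{The shrinker}\label{SSShrinker}
The shrinker $\Sigma$ is connected, because any two shrinkers intersect \cite[Corollary D.4]{CCMS1}. It is not a hyperplane, because $(0,0)$ is singular \cite{W}. Being asymptotically conical, it has a tubular neighborhood of uniform width, all derivatives of $A$ are bounded, and $|A|\to0$ at infinity.

We use the following facts on such a shrinker, from \cite[Propositions 4.1 and B.2]{BW}; see also \cite[Lemma 3.1]{CCMS1}. The Gaussian space $L^2(\Sigma)$ has an orthonormal basis of eigenfunctions $L_\Sigma\phi_j=\lambda_j\phi_j$, with
\[
\lambda_1>\lambda_2\geq\lambda_3\geq\cdots,\qquad\lambda_1>1.
\]
The function $\phi_1$ is positive and tends to zero at infinity. We set $\phi=\phi_1/\max\phi_1$ and fix $\mu$ as in \eqref{EqMu}.

In any fixed ball and for large $t$, $M_t$ is the normal graph of a function $m_t$ over $\Sigma$. We orient $\Sigma$ accordingly, and use this graph to transplant functions between $M_t$ and $\Sigma$ without changing their names. Both $m_t$ and, by the flow equation, $\partial_tm_t$ tend to zero in $C^\infty_{\loc}$. Thus the coefficients of $\partial_t-L_{M_t}$ converge locally smoothly to those of $\partial_t-L_\Sigma$.

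Since $\e^{-|x|^2/4}\leq\e^{-R^2/8}\e^{-|x|^2/8}$ outside $B_R$, every hypersurface satisfies
\begin{equation}\label{EqTail}
\cF(M\setminus B_R)\leq2^{n/2}\e^{-R^2/8}\lambda(M).
\end{equation}
The entropy does not increase along the flow. So $\lambda(M_t)$ and $\lambda(\tM_t)$ are bounded uniformly in $t$ and in small $\eps$. In particular, $\cF(M_t)\to\cF(\Sigma)$.

\subsection{Graphs over the unperturbed flow}
The next two propositions are proved in Section \ref{SEstimate}.

\begin{proposition}\label{PropCurvature}
For all $t\geq0$ and $k\geq0$, we have $|\nabla^kA|\leq C_k$ and $|A|\leq C(1+|x|)^{-1}$ on $M_t$.
\end{proposition}

We fix $R_0$ such that $|A|^2\leq\frac14$ outside $B_{R_0}$, on $\Sigma$ and on every $M_t$. For a function on $M_t$, we write $\|\cdot\|$ for the supremum norm over all of $M_t$.

\begin{proposition}\label{PropGraph}
There is $\eta>0$ such that the following holds if $\|v(0)\|_{C^{2,\al}(M_0)}\leq\eta$.
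\begin{enumerate}
\item The RMCF starting from the graph of $v(0)$ exists, and is the graph of a function $v(t)$ over $M_t$, for as long as $\|v(t)\|\leq\eta$ and for some time beyond. While $\|v(t)\|\leq\eta$, we have
\begin{equation}\label{EqDifference}
\partial_tv=L_{M_t}v+Q(v),\qquad|Q(v)|\leq C\|v(t)\|_{C^2(M_t)}^2,
\end{equation}
and, for $t\geq1$ and all $k$,
\begin{equation}\label{EqSmoothing}
\|v(t)\|_{C^k(M_t)}\leq C_k\|v(t-1)\|.
\end{equation}
\item Let $v(0)=\eps u_0$, and let $f$ solve the variational equation
\begin{equation}\label{EqVariational}
\partial_tf=L_{M_t}f,\qquad f(0)=u_0.
\end{equation}
On each bounded time interval, $v$ exists for small $\eps$, and $v/\eps\to f$ in $C^{2,\al}$, uniformly in time, as $\eps\to0$.
\end{enumerate}
\end{proposition}

We call such a $v$ a \emph{small graph on} $[0,T]$ if $\|v(t)\|\leq\eta$ for all $t\leq T$.

\section{The dynamics at record times}\label{SRecord}

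In this section, we show that a generic perturbation grows in the direction of $\phi$ until it reaches a definite size.

\begin{definition}
A time $t$ is a \emph{record time} of $v$ if
\[
\|v(t')\|\leq\e^{\mu(t'-t)}\|v(t)\|\quad\text{for all }t'\in[0,t].
\]
\end{definition}

\subsection{The shape of the graph at a record time}

\begin{proposition}\label{PropRecord}
Given $\kappa,r>0$, there are $\bar t\geq2$ and $\bar\eta>0$ with the following property. Let $v$ be a small graph on $[0,t]$, where $t\geq\bar t$ is a record time and $a:=\|v(t)\|\in(0,\bar\eta]$. Then
\begin{enumerate}
\item every maximum point of $|v(t)|$ lies in $B_{R_0}$;
\item for one of the numbers $b=\pm a$ and all $s\in[-1,0]$,
\[
\|v(t+s)-b\,\e^{\lambda_1s}\phi\|_{C^2(\Sigma\cap B_r)}\leq\kappa a.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{EqSmoothing} and the definition of a record time,
\begin{equation}\label{EqPast}
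\|v(t+s)\|_{C^k(M_{t+s})}\leq C_k\,a\,\e^{\mu s},\qquad1-t\leq s\leq0.
\end{equation}
At a maximum point of $|v(t)|$, the record property gives $\partial_t|v|\geq\mu a$. At the same point $\nabla v=0$ and $\Delta|v|\leq0$. So \eqref{EqDifference} and \eqref{EqPast} give
\[
\mu a\leq(|A|^2+\tfrac12)a+Ca^2.
\]
Since $\mu>1$, this forces $|A|^2>\frac14$ when $C\bar\eta\leq\frac14$. This proves (1).

Suppose that (2) fails for a sequence $v_i$ with record times $t_i\to\infty$ and $a_i\to0$. The functions $w_i(s)=v_i(t_i+s)/a_i$ satisfy
\[
\|w_i(s)\|_{C^k}\leq C_k\e^{\mu s},\qquad|(\partial_s-L_{M_{t_i+s}})w_i|\leq Ca_i .
\]
By the Arzel\`a--Ascoli theorem, a subsequence converges with all spatial derivatives, uniformly on compact subsets of $\Sigma\times(-\infty,0]$. The limit $w$ solves $\partial_sw=L_\Sigma w$ and satisfies $\|w(s)\|_{C^k(\Sigma)}\leq C_k\e^{\mu s}$. By (1), we have $\max|w(0)|=1$.

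The bounds on $w$ justify integration by parts against the Gaussian weight. Hence $\langle w(s),\phi_j\rangle=\e^{\lambda_js}\langle w(0),\phi_j\rangle$, and
\[
|\langle w(0),\phi_j\rangle|\leq C\e^{(\mu-\lambda_j)s}\quad\text{for all }s\leq0.
\]
For $j\geq2$ the right side tends to zero as $s\to-\infty$. Therefore $w=\pm\e^{\lambda_1s}\phi$. So (2) holds for large $i$ in the subsequence, which is a contradiction.
\end{proof}

\begin{corollary}\label{CorPersist}
There are $t_*\geq2$ and $\eta_*\in(0,\eta]$ with the following property. Let $v$ be a small graph on $[0,T]$ with $\|v\|\leq\eta_*$ on this interval. If $t\in[t_*,T]$ is a record time and $v(t)\not\equiv0$, then every time in $[t,T]$ is a record time.
\end{corollary}

\begin{proof}
Apply Proposition \ref{PropRecord} with $r=R_0+1$. At a maximum point of $|v(t)|$, the function $v$ has the sign of $b$, and $\phi\geq1-\kappa$. By \eqref{EqDifference}, at this point
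\[
\partial_t|v|\geq\big(\lambda_1-C\kappa-C\eta_*-o(1)\big)a,
\]
where $o(1)\to0$ as $t_*\to\infty$. We choose $\kappa$, and then $\eta_*$ and $t_*$, so that the right side exceeds $\mu a$. Then the continuous function $g(t')=\e^{-\mu t'}\|v(t')\|$ exceeds $g(t)$ immediately after any record time $t\in[t_*,T)$ with $g(t)>0$.

Now let $t'\in(t,T]$. A point where $g$ attains its maximum over $[t,t']$ is again such a record time, unless it equals $T$. By what we have just shown, this point must be $t'$. So $t'$ is a record time.
\end{proof}

\subsection{Generic perturbations}
For $u_0\in C^{2,\al}(M_0)$, let $f$ solve \eqref{EqVariational}, and put $g_{u_0}(t)=\e^{-\mu t}\|f(t)\|$. We define
\[
\cO=\Big\{u_0\ \Big|\ g_{u_0}(t_1)>\max_{[0,t_*]}g_{u_0}\text{ for some }t_1>t_*\Big\},
\]
and let $\cS$ be the intersection of $\cO$ with the unit sphere of $C^{2,\al}(M_0)$.

\begin{lemma}\label{LmGeneric}
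The set $\cS$ is open and dense in the unit sphere.
\end{lemma}

\begin{proof}
We first show that $g_{u_0}$ is unbounded if $u_0>0$. In this case $f>0$. Fix $\mu'\in(\mu,\lambda_1)$ and put $\psi=\phi-\gamma$, where $\gamma\in(0,1)$. Then
\[
(L_\Sigma-\mu')\psi=(\lambda_1-\mu')\phi+\gamma\big(\mu'-\tfrac12-|A|^2\big).
\]
Both terms are positive outside $B_{R_0}$. Inside $B_{R_0}$ the first term dominates if $\gamma$ is small. We fix such a $\gamma$.

The set $E=\{\psi\geq0\}$ is compact, because $\phi\to0$ at infinity. So there is $t_0$ such that $(\partial_t-L_{M_t})(\e^{\mu't}\psi)<0$ on $E$ for all $t\geq t_0$. Choose $c>0$ with $f>c\,\e^{\mu't}\psi$ on $E$ at time $t_0$. This inequality holds on $\partial E$ at all times, so it persists on $E$ by the maximum principle. Thus $\|f(t)\|\geq c(1-\gamma)\e^{\mu't}$, and $g_{u_0}$ is unbounded.

The set $\cO$ is open, since $f$ depends continuously on $u_0$ on bounded time intervals. It contains every $u_0$ for which $g_{u_0}$ is unbounded. If $u_0\notin\cO$, then $g_{u_0}$ is bounded. By linearity, $g_{u_0+c}$ is then unbounded for every constant $c>0$. So $\cO$ is dense. Since $\cO$ is invariant under multiplication by positive constants, the lemma follows.
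\end{proof}

Let $v$ be the graph function of $\tM_t$, so that $v(0)=\eps u_0$. For $a\in(0,\eta_*]$, let $T_a$ be the first time at which $\|v\|=a$.

\begin{proposition}\label{PropExit}
Let $u_0\in\cS$, with $t_1$ as in the definition of $\cO$, and let $a\in(0,\eta_*]$. For all sufficiently small $\eps$, the time $T_a$ is finite and every time in $[t_1,T_a]$ is a record time. Moreover, $T_a\to\infty$ as $\eps\to0$.
\end{proposition}

\begin{proof}
Proposition \ref{PropGraph}(2) shows that $T_a\to\infty$. It also shows that, for small $\eps$, the maximum of $\e^{-\mu t}\|v(t)\|$ over $[0,t_1]$ is positive and is attained in $(t_*,t_1]$. This gives a record time. By Corollary \ref{CorPersist}, all later times up to $T_a$ are record times. In particular $\|v(t)\|\geq\e^{\mu(t-t_1)}\|v(t_1)\|$ for these times $t\geq t_1$, so $T_a<\infty$.
\end{proof}

\section{The drop of the Gaussian area}\label{SDrop}

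In this section, we prove the results stated in the introduction.

\subsection{The dissipation at a record time}
Let $v$ be a small graph, and let $\tM_t$ be the corresponding RMCF. For a spacetime point $Z=(z,\zeta)$, we put
\[
y_t=\e^{t/2}z,\qquad\beta_t=\e^t\zeta,\qquad p_t=|y_t|+|\beta_t|.
\]
As long as $1+\beta_t>0$, we define
\[
G_Z(t)=\cF\big((1+\beta_t)^{-1/2}(\tM_t-y_t)\big).
\]
This is the Gaussian area, centered at $Z$, of the perturbed MCF at time $-\e^{-t}$. Huisken's monotonicity formula \cite{H} reads
\begin{equation}\label{EqHuisken}
G_Z'(t)=-\frac1{(1+\beta_t)^2}\int_{\tM_t}D^2\,\frac{\e^{-|x-y_t|^2/(4(1+\beta_t))}}{(4\pi(1+\beta_t))^{n/2}}\,d\cH^n,
\end{equation}
where
\[
D=\big(-H+\tfrac12\langle x,\bn\rangle\big)-\beta_tH-\tfrac12\langle y_t,\bn\rangle .
\]

\begin{lemma}\label{LmDrop}
There are $\theta\in(0,\min\{\eta_*,\frac12\}]$, $c>0$ and a function $\omega(t)$ tending to zero as $t\to\infty$, with the following property. Let $v$ be a small graph on $[0,t]$, possibly identically zero. Suppose that $t\geq1$ is a record time, that $a:=\|v(t)\|\leq\theta$, and that $p_t\leq\theta$. Then
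\[
G_Z(t)\leq G_Z(t-1)-c(a+p_t)^2+\omega(t).
\]
\end{lemma}

\begin{proof}
For $(b,\beta,y)\in\R\times\R\times\R^{n+1}$, consider the function
\[
\Psi_{b,\beta,y}=b\lambda_1\e^{\lambda_1s}\phi-\beta\e^sH_\Sigma-\tfrac12\e^{s/2}\langle y,\bn_\Sigma\rangle
\]
on $\Sigma\times[-1,0]$. Suppose that it vanishes identically. The three exponents are distinct, so each term vanishes, and $b=0$. If $\beta\neq0$, then $\langle x,\bn_\Sigma\rangle=2H_\Sigma=0$, so $\Sigma$ is a smooth cone and hence flat. If $y\neq0$, then $\Sigma$ is invariant under translation along $y$. Since $|A|\to0$ at infinity, it is again flat. Thus the linear map $(b,\beta,y)\mapsto\Psi_{b,\beta,y}$ is injective. As its domain is finite dimensional, there are $r,c_0>0$ such that
\begin{equation}\label{EqIndependent}
\|\Psi_{b,\beta,y}\|_{L^2(\Omega)}\geq c_0(|b|+|\beta|+|y|),\qquad\Omega=(\Sigma\cap B_r)\times[-1,0].
\end{equation}

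Since $G_Z$ is nonincreasing and $\omega$ may be enlarged on a bounded interval, it suffices to consider large $t$. Below, $o(1)$ tends to zero as $t\to\infty$, uniformly in $v$ and $Z$. Apply Proposition \ref{PropRecord} with this $r$ and with $\kappa$ to be chosen, and take $\theta\leq\bar\eta$. If $a=0$, we put $b=0$.

Pull the geometric quantities of $\tM_{t+s}$ back to $\Omega$. The normal velocity of $M_{t+s}$ is $o(1)$ there. So \eqref{EqPast} and Proposition \ref{PropRecord}(2) give
\begin{align*}
-H+\tfrac12\langle x,\bn\rangle&=L_\Sigma v+O(a^2)+o(1)\\
&=b\lambda_1\e^{\lambda_1s}\phi+O(\kappa a+a^2)+o(1),\\
|H-H_\Sigma|+|\bn-\bn_\Sigma|&\leq Ca+o(1).
\end{align*}
We have $\beta_{t+s}=\e^s\beta_t$, $y_{t+s}=\e^{s/2}y_t$ and $a,p_t\leq\theta$. Therefore
\[
|D-\Psi_{b,\beta_t,y_t}|\leq C(\kappa+\theta)a+o(1)\quad\text{on }\Omega.
\]
Choose $\kappa$ and then $\theta$ small. By \eqref{EqIndependent},
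\[
\|D\|_{L^2(\Omega)}\geq\tfrac12c_0(a+p_t)-o(1).
\]
On $\Omega$, the weight in \eqref{EqHuisken} and the Jacobian of the pullback are bounded below. Integrating \eqref{EqHuisken} over $[t-1,t]$ proves the lemma.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems \ref{ThmLocal} and \ref{ThmMain}]
The set $\cS$ is open and dense by Lemma \ref{LmGeneric}. Take $\dt_0\leq\theta/8$, with $4\dt_0$ smaller than the width of a tubular neighborhood of $\Sigma$. Fix $\dt\in(0,\dt_0)$ and $u_0\in\cS$. In this proof, $o(1)$ refers to the limit $\eps\to0$.

\textbf{Step 1: the choice of $R$ and $T$.}
Let $K\geq1$ be a constant, specified below, which does not depend on $\dt$, $u_0$ or $\eps$. Put $I=[T_{\dt/(2K)},T_{2\dt}]$. By Proposition \ref{PropExit}, $I$ consists of record times, $\|v(t)\|$ is increasing on $I$, and $\min I\to\infty$.

We can therefore let $R=R(\eps)\to\infty$ so slowly that the following holds uniformly for $t\in I$. The function $m_t$ is defined on $\Sigma\cap B_{R+3}$, its graph contains $M_t\cap B_{R+2}$, and its $C^5$ norm is $o(1)$. Then the map
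\[
x\mapsto x+m_t\bn_\Sigma+v\,\bn_{M_t},\qquad x\in\Sigma\cap B_{R+2},
\]
parametrizes a part of $\tM_t$ containing $\tM_t\cap B_R$. By \eqref{EqPast}, it is $o(1)$-close in $C^4$ to $x\mapsto x+v\,\bn_\Sigma$. So its composition with the nearest point projection to $\Sigma$ is $o(1)$-close to the identity in $C^4$. Inverting this composition, we see that $\tM_t\cap B_R$ is the graph of a function $\bar u(t)$ with
\begin{equation}\label{EqTransplant}
\|\bar u(t)-v(t)\|_{C^3(\Sigma\cap B_{R+1})}=o(1).
\end{equation}
It follows that
\[
\|v(t)\|-o(1)\leq\|\bar u(t)\|_{C^{2,\al}(\Sigma\cap B_R)}\leq K\|v(t)\|+o(1).
\]
The lower bound uses Proposition \ref{PropRecord}(1). The upper bound uses \eqref{EqPast} with $k=3$, and this determines $K$.

The middle term is continuous in $t$. For small $\eps$, it is less than $\dt$ at the left endpoint of $I$ and greater than $\dt$ at the right endpoint. So it equals $\dt$ at some $T\in I$. This proves item (2), and
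\begin{equation}\label{EqSize}
\dt/(2K)\leq\|v(T)\|\leq2\dt.
\end{equation}
Item (1) follows from \eqref{EqTail}, since $R\to\infty$.

\textbf{Step 2: the drop.}
Let $c_1=c/(16K^2)$, and fix $t_0$ with $\cF(M_{t_0})\leq\cF(\Sigma)+c_1\dt^2$. Given $y$ and $\sigma$ as in item (3), put
\[
Z=\big(\e^{-T/2}y,\ \e^{-T}(\sigma^2-1)\big).
\]
Then $G_Z(T)=\cF(\sigma^{-1}(\tM_T-y))$ and $p_T\leq8\dt_0\leq\theta$. As $\eps\to0$, we have $Z\to(0,0)$ uniformly in $(y,\sigma)$, and $\tM_{t_0}\to M_{t_0}$. Hence $G_Z(t_0)=\cF(M_{t_0})+o(1)$. By Lemma \ref{LmDrop}, \eqref{EqSize} and monotonicity on $[t_0,T-1]$,
\[
G_Z(T)\leq G_Z(t_0)-4c_1\dt^2+\omega(T)\leq\cF(\Sigma)-3c_1\dt^2+o(1).
\]
Since $\cF(\Sigma)\leq\lambda(\Sigma)$, item (3) holds for small $\eps$, provided that we also take $\dt_0\leq c_1^2$. Taking the supremum over $y\in B_\dt$ and $|\sigma-1|<\dt$ gives Theorem \ref{ThmLocal}.
\end{proof}

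\begin{proof}[Proof of Theorem \ref{ThmDirection}]
Given $\kappa$ and $r$, suppose that $2\dt\leq\bar\eta$, and apply Proposition \ref{PropRecord} at time $T$. By \eqref{EqTransplant} and \eqref{EqSize}, for small $\eps$ the function $\bar u(T)/b$ is within $2\kappa$ of $\phi$ in $C^1(\Sigma\cap B_r)$. By \eqref{EqPast}, it is bounded in $C^1(\Sigma\cap B_R)$ by a constant independent of $\dt$. Thus
\[
\|\bar u(T)/b-\phi\|_{W^{1,2}(\Sigma\cap B_R)}\leq C\kappa+C\cF(\Sigma\setminus B_r)^{1/2}+\|\phi\|_{W^{1,2}(\Sigma\setminus B_r)}.
\]
As $\dt\to0$, we may let $\kappa\to0$ and $r\to\infty$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorMain}]
Let $c_2=c\theta^2/5$, and write $G^0_Z$ for the function $G_Z$ of the unperturbed flow. Fix $t_0\geq1$ such that $\cF(M_{t_0})<\cF(\Sigma)+c_2$ and $\omega\leq c_2$ on $[t_0,\infty)$. Choose a compact neighborhood $U$ of $(0,0)$ such that
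\[
p_{t_0+1}<\theta,\qquad G^0_Z(t_0)\leq\cF(\Sigma)+c_2\qquad\text{for all }Z\in U.
\]
Let $u_0\in\cS$, with $t_1$ as in Proposition \ref{PropExit}. For small $\eps$ we have $T_\theta>\max\{t_0+1,t_1\}$. Moreover, $|G_Z(t)-G_Z^0(t)|\leq c_2$ whenever $t\leq\max\{t_0,t_1\}$ and $p_t\leq\theta$.

Given $Z\in U$, let $t$ be the first time at which $\max\{p_t,\|v(t)\|\}=\theta$. Then $t_0+1<t\leq T_\theta$. If $t\geq t_1$, then $t$ is a record time, and Lemma \ref{LmDrop} gives
\[
G_Z(t)\leq G_Z(t_0)-4c_2\leq\cF(\Sigma)-2c_2.
\]
If $t<t_1$, then $p_t=\theta$, and the same lemma applied to the zero graph gives
\[
G_Z(t)\leq G_Z^0(t)+c_2\leq G_Z^0(t_0)-3c_2\leq\cF(\Sigma)-2c_2.
\]
Since $|\beta_t|\leq\frac12$, the time $-\e^{-t}$ precedes $\zeta$. By the monotonicity formula for Brakke flows, the density at $Z$ is at most $G_Z(t)$. A singularity modeled by $\Sigma$ has density $\cF(\Sigma)$, so none lies in $U$.
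\end{proof}

\section{Graphical estimates}\label{SEstimate}

In this section, we prove Propositions \ref{PropCurvature} and \ref{PropGraph}. Both are of a standard kind. For curvature bounds as in Proposition \ref{PropCurvature}, see \cite{CS} and \cite[Lemma 6.3]{SX2}. For an estimate like \eqref{EqSmoothing} for graphs over $\Sigma$ itself, see \cite[Lemma 2.1]{So}.

\subsection{The curvature of the unperturbed flow}
We use White's theorem \cite{W} in the following form. There are $\eps_W,C_W>0$, depending only on $n$, with the following property. Consider a smooth MCF of closed hypersurfaces defined on $[\tau_0-2\rho^2,\tau_0]$. Suppose that its Gaussian density ratios at all scales up to $\rho$, centered at all points of $B_\rho(x_0)\times(\tau_0-\rho^2,\tau_0]$, are at most $1+\eps_W$. Then $|A|(x_0,\tau_0)\leq C_W/\rho$.

\begin{proof}[Proof of Proposition \ref{PropCurvature}]
The decay of $|A|$ on $M_t$ is equivalent to the bound $|A|\leq C(|x|^2-\tau)^{-1/2}$ on $\mathbf M_\tau$. Suppose that $r_i|A|(x_i,\tau_i)\to\infty$, where $r_i^2=|x_i|^2-\tau_i$. The flow stays in a bounded set and its only singular point is $(0,0)$, so $r_i\to0$.

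The flows $\mathbf M^i_\tau=r_i^{-1}\mathbf M_{r_i^2\tau}$ converge to $\sqrt{-\tau}\,\Sigma$, locally smoothly for $\tau<0$. Along a subsequence, the points $X_i=(x_i/r_i,\tau_i/r_i^2)$ converge to some $(x,\tau)$ with $|x|^2-\tau=1$. The curvature of $\mathbf M^i$ at $X_i$ tends to infinity, so $\tau=0$ and $|x|=1$.

As $\gamma\to0$, the hypersurfaces $\sqrt\gamma\,\Sigma$ converge smoothly near $x$ to the asymptotic cone, and their entropy is constant. So we can fix $\gamma>0$ with
\[
\cF\big(\gamma^{-1/2}(\sqrt\gamma\,\Sigma-x)\big)<1+\eps_W.
\]
By the convergence at time $-\gamma$ and \eqref{EqTail}, there is $\rho>0$ with $3\rho^2<\gamma$ such that the following holds for large $i$. The Gaussian area of $\mathbf M^i_{-\gamma}$, centered at any point of $B_{2\rho}(x)\times(-2\rho^2,0)$, is less than $1+\eps_W$. By monotonicity, so are the density ratios at these points at all scales up to $\rho$. White's theorem now bounds the curvature at $X_i$, a contradiction.

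The interior estimates of \cite{EH} turn the bound on $|A|$ into bounds on all its derivatives for $t\geq1$. For $t\leq1$ these hold by smoothness.
\end{proof}

\subsection{Small graphs}

\begin{proof}[Proof of Proposition \ref{PropGraph}]
Let $N_\tau$ be an MCF with shape operator $S=d\bn$. Along normal trajectories, $\partial_\tau\bn=\nabla H$. The graph of $v$ has normal direction $\bn-\xi$, where $\xi=(\mathrm{Id}+vS)^{-1}\nabla v$. If $H_v$ denotes its mean curvature, then the graph moves by MCF exactly when
\begin{equation}\label{EqUnrescaled}
\partial_\tau v=H-\sqrt{1+|\xi|^2}\,H_v+v\langle\nabla H,\xi\rangle=:\Delta v+|A|^2v+Q(v).
\end{equation}
For $|v||A|<1$, the term $Q$ is a universal smooth function of $A$, $\nabla A$, $v$, $\nabla v$ and $\nabla^2v$. It is affine in $\nabla^2v$ and vanishes to second order in $(v,\nabla v,\nabla^2v)$. Passing to the RMCF adds exactly the terms $\frac12v-\frac12\langle x,\nabla v\rangle$ and leaves the form of $Q$ unchanged. By Proposition \ref{PropCurvature}, this gives \eqref{EqDifference} whenever $\|v\|_{C^2}$ is small.

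Fix $t_0\geq0$. The interval $[t_0,t_0+2]$ corresponds to the MCF $N_\tau=\e^{t_0/2}\mathbf M_{\e^{-t_0}\tau}$ with $\tau\in[-1,-\e^{-2}]$. By Proposition \ref{PropCurvature}, this flow is covered by coordinate charts of uniform size in which the coefficients of \eqref{EqUnrescaled} have uniformly bounded derivatives of all orders. The maximum principle and the Schauder estimates \cite{K} therefore hold with constants independent of $t_0$. On a small ball of the parabolic space $C^{2+\al,1+\al/2}$, we have
\[
\|Q(v)-Q(w)\|_{C^{\al,\al/2}}\leq C\big(\|v\|_{C^{2+\al,1+\al/2}}+\|w\|_{C^{2+\al,1+\al/2}}\big)\|v-w\|_{C^{2+\al,1+\al/2}}.
\]
So the contraction principle gives $\eta_1>0$, independent of $t_0$, with the following property. If $h:=\|v(t_0)\|_{C^{2,\al}}\leq\eta_1$, then the solution exists on $[t_0,t_0+2]$ and has norm at most $Ch$ in $C^{2+\al,1+\al/2}$. In the same norm, it differs by at most $Ch^2$ from the solution of the linearized equation with the same initial value. Iterating this finitely many times proves item (2).

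Next, the structure of $Q$ lets us regard \eqref{EqUnrescaled} as a homogeneous linear equation for $v$. It is uniformly parabolic, and its coefficients depend smoothly on $v$ and $\nabla v$. The maximum principle bounds $|v|$ on $[t_0,t_0+2]$ by $C\|v(t_0)\|$. The interior Schauder estimates, applied repeatedly, then give
\begin{equation}\label{EqStep}
\|v(t_0+1)\|_{C^k}\leq C_k\|v(t_0)\|.
\end{equation}

Finally, we take $\eta$ much smaller than $\eta_1$. If $\|v(0)\|_{C^{2,\al}}\leq\eta$, then $\|v(t)\|_{C^{2,\al}}\leq\eta_1$ for $t\in[0,1]$. If this bound holds at a time $t$ at which $\|v(t)\|\leq\eta$, then by \eqref{EqStep} it also holds at time $t+1$. By induction, it holds for as long as $\|v\|\leq\eta$. So the solution extends beyond all such times, and \eqref{EqStep} gives \eqref{EqSmoothing}. This proves item (1).
\end{proof}

\end{document}
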